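\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Locally chordal graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrishami, Knappe and Kobler characterized the graphs whose balls of radius
$r/2$ are chordal in three ways: by induced subgraphs, by the local cover, and
by minimal local separators. We give a short, self-contained proof of their
theorem for all graphs, finite or infinite. The three non-trivial implications
all follow from one lemma on sums of short cycles, whose proof takes two
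paragraphs. In particular, the characterization via local separators needs
neither coverings nor large balls: the minimal local separators of a locally
chordal graph turn out to be the ordinary minimal separators of its closed
neighborhoods.
\end{abstract}

\maketitle

\section{Introduction}

Chordality can be recognized from the induced cycles of a graph or from its
minimal separators. Abrishami, Knappe and Kobler~\cite{AKK} showed that both
descriptions have analogs when chordality is only required near each vertex,
and that such graphs unfold to chordal graphs. The aim of this paper is to
trace all of this back to a single elementary fact.

A \emph{hole} is an induced cycle of length at least four, and a graph without
holes is \emph{chordal}. Given a vertex $c$ of a graph $G$ and an integer $r$,
the \emph{ball} $B_G(c,r/2)$ consists of the vertices $x$ with
$d(c,x)\le r/2$ and the edges $xy$ with $d(c,x)+d(c,y)<r$. If all these balls
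are chordal, then $G$ is \emph{$r$-locally chordal}. We call $G$
\emph{$r$-chordal} if it has no hole of length at most $r$, and
\emph{wheel-free} if no vertex is adjacent to all vertices of a hole. Local
covers and local separators are defined in Sections~\ref{sec:cover}
and~\ref{sec:locsep}.

\begin{mainresult}[{\cite[Theorem~1]{AKK}}]\label{main}
For every integer $r\ge3$ and every graph $G$, finite or infinite, the following
four statements are equivalent:
\begin{enumerate}
\item $G$ is $r$-locally chordal.
\item $G$ is $r$-chordal and wheel-free.
\item $G$ has a chordal $r$-local cover $G_r$.
\item All minimal $r$-local separators of $G$ are cliques.
\end{enumerate}
\end{mainresult}

\subsection{One lemma for three characterizations}
Assume (ii), and let $Z$ be a sum, modulo~$2$, of cycles of length at most $r$.
Our \emph{detour lemma} (Lemma~\ref{detour}) says:
\begin{quote}
If $Z$ passes through a vertex $v$ just once, along $uvw$, then one can get
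from $u$ to $w$ in $G$ using only neighbors of $v$ that lie on $Z$.
\end{quote}
A hole admits no such detour, and this yields (i) and (iii). For (iv), the
lemma shows that a set which separates $u$ from $w$ in the closed neighborhood
of $v$ already separates them $r$-locally. That neighborhood is chordal, so
Dirac's theorem applies to it.

\subsection{Earlier work}
We use no result of \cite{AKK}, but we do borrow ideas from it. The use of the
cycle space, for covers and for balls, comes from there. So do the arguments
for the easy implications (i)$\to$(ii) and (iv)$\to$(ii), and the idea of
finding a chord next to a vertex on the boundary of a ball. The first paragraph
of the proof of Lemma~\ref{detour} is a counting-free version of the exchange
of triangles in the proof of \cite[Theorem~2]{AKK}, which its authors developed
from a suggestion of the Mathematics Stack Exchange user kabel abel. In
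topological terms, that paragraph is the familiar Mayer--Vietoris argument for
deleting a vertex (see e.g.\ \cite[Lemma~4.1]{CN}). Our contribution is the
detour lemma and its use for all three characterizations, above all for (iv).
Section~\ref{sec:comparison} lists what this saves.

A different route from wheel-freeness to chordality leads through bridged
graphs, by combining Chepoi's local-to-global theorem~\cite{Che} with
\cite[Lemma~26]{CCK}. It rests on a deeper theorem and does not address local
separators.

\subsection{How this paper is organized}
Section~\ref{sec:first} contains the detour lemma and the equivalence of (i),
(ii) and (iii). Section~\ref{sec:second} adds (iv). Each piece of background is
recalled, with proof, just before it is needed.

\subsection{Notation \texorpdfstring{\&}{and} conventions}
Graphs are simple and may be infinite. We fix $r\ge3$ and call a cycle or walk
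\emph{short} if its length is at most $r$. Thus $B_G(c,r/2)$ is the union of
the short closed walks at $c$. The reverse of a walk $P$ is $P^-$. We write
$N(v)$ for the set of neighbors of $v$, and $N[v]:=N(v)\cup\{v\}$. If $G$ is
wheel-free, then every $G[N(v)]$ is chordal, and hence so is every $G[N[v]]$.

\section{Characterization via induced subgraphs and via the local cover}
\label{sec:first}

This section shows that (i), (ii) and (iii) are equivalent. One implication
needs no preparation.

\begin{proof}[Proof of Theorem~\ref{main} {\rm(i)$\to$(ii)}]
A short hole lies in the ball around any of its vertices. A hole in $G[N(v)]$
lies in the ball around $v$, as $r\ge3$. In both cases that ball is not
chordal.
\end{proof}

\subsection{Background: Sums of cycles}
We add finite edge sets by symmetric difference and identify cycles with their
edge sets. Let $\cZ_r(G)$ be the set of all finite sums of short cycles of $G$.
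For a finite edge set $Z$, let $V(Z)$ be the set of ends of its edges, and call
$Z$ \emph{even} if every vertex has even degree in $Z$. Sums of cycles are
even, and every even set is a disjoint union of cycles. The edges that a closed
walk $W$ traverses an odd number of times form an even set $[W]$. In
particular, $[W]\in\cZ_r(G)$ if $W$ is short.

A cycle with a chord is the sum of two shorter cycles. Induction on the length
therefore gives:

\begin{lemma}[Folklore]\label{triangles}
In a chordal graph, every even set is a sum of triangles. In an $r$-chordal
graph $G$, every element of $\cZ_r(G)$ is a sum of triangles. \qed
\end{lemma}

\subsection{The detour lemma}

\begin{lemma}\label{detour}
Let $G$ be $r$-chordal and wheel-free. If $Z\in\cZ_r(G)$ has exactly two edges
$vu,vw$ at a vertex $v$, then $G[N(v)\cap V(Z)]$ contains a $u$--$w$ path. In
particular, no hole of $G$ lies in $\cZ_r(G)$.
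\end{lemma}

\begin{proof}
By Lemma~\ref{triangles}, $Z$ is the sum of a finite set $\cT$ of triangles.
Choose $\cT$ so that the set $U$ of their vertices is minimal. We claim that
$U\subseteq V(Z)$. Suppose that $c\in U\setminus V(Z)$, and let $Z_c$ be the
sum of the triangles in $\cT$ that contain $c$. Then $Z_c$ has the same edges
at $c$ as $Z$, namely none. So $Z_c$ is an even set in the chordal graph
$G[U\cap N(c)]$, and hence a sum of triangles of that graph. Using these in
place of the triangles at $c$ makes $U$ smaller, a contradiction.

Now let $L$ be the finite graph formed by the edges $xy$ with $vxy\in\cT$. By
the claim, $L\subseteq G[N(v)\cap V(Z)]$. The degree of $x$ in $L$ is the
number of triangles in $\cT$ containing $vx$, so it is odd exactly when
$vx\in Z$. Thus $u$ and $w$ are the only vertices of odd degree in $L$, and so
they lie in the same component of $L$.

Finally, if $Z$ were a hole, then $N(v)\cap V(Z)$ would consist of the two
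non-adjacent vertices $u,w$.
\end{proof}

\subsection{Proof of the characterization via induced subgraphs}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(ii)$\to$(i)}]
Suppose that $B=B_G(c,r/2)$ has a hole $O$. For each vertex $x$ of $O$, fix a
shortest $c$--$x$ path $P_x$ in $G$. For each edge $xy$ of $O$, the closed walk
$P_x\,xy\,P_y^-$ is short, and hence
\[
O=\sum_{xy\in O}\,[P_x\,xy\,P_y^-]\in\cZ_r(G).
\]
By Lemma~\ref{detour}, $O$ has a chord in $G$. As this chord is not in $B$, its
ends have distance exactly $r/2$ from $c$. Let $v$ be one of them. Its
neighbors $u,w$ on $O$ have distance $r/2-1$ from $c$, since $vu,vw\in E(B)$.
So the closed walk $W=P_u\,uvw\,P_w^-$ is short. Its vertices other than
$u,v,w$ have distance at most $r/2-2$ from $c$, and thus are not adjacent to
$v$. Lemma~\ref{detour}, applied to $[W]$, now gives $uw\in E(G)$. This edge
lies in $B$ and is a chord of $O$, a contradiction.
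\end{proof}

\subsection{Background: Local cover}\label{sec:cover}
The following definition is due to Diestel, Jacobs, Knappe and
Kurkofka~\cite{DJKK}. It is applied to each component separately, so let $G$ be
connected, with a base vertex $x_0$. A \emph{lasso} is a closed walk $PCP^-$ at
$x_0$ in which $C$ runs once around a short cycle. The \emph{$r$-local
covering} $p\colon(G_r,\hat x_0)\to(G,x_0)$ is the connected covering that
corresponds to the subgroup of $\pi_1(G,x_0)$ generated by the lassos, and
$G_r$ is the \emph{$r$-local cover}.\footnote{By \cite[Lemmas 4.2--4.4]{DJKK},
$p$ is also the universal covering among those that preserve $r/2$-balls. Both
descriptions are given in \cite{AKK}.} In other words, a closed walk at $x_0$
lifts to a closed walk at $\hat x_0$ if and only if it is \emph{homotopic} to a
product of lassos, i.e.\ equal to one up to inserting and deleting backtracks
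$xyx$.

We need two basic properties of this covering, which hold for every graph.

\begin{lemma}[{\cite[\S4]{DJKK}}]\label{cover}
Every cycle of $G_r$ lies in $\cZ_r(G_r)$. Moreover, $p$ maps each ball
$B_{G_r}(\hat c,r/2)$ isomorphically onto $B_G(p(\hat c),r/2)$.
\end{lemma}

\begin{proof}
Since lassos lift to closed walks, all lifts of short cycles are closed. Given
a cycle $O$ of $G_r$, walk from $\hat x_0$ to $O$, once around it, and back the
same way. The projection of this walk is homotopic to a product of lassos, so
the walk itself is homotopic to the product of their lifts
$\hat P\hat C\hat P^-$. Backtracks do not affect $[\,\cdot\,]$, so $O$ is the
sum of the sets $[\hat C]\in\cZ_r(G_r)$.

A short closed walk in $G$ can be made trivial by repeatedly deleting
backtracks and short cycles, so all its lifts are closed too. Hence $p$ maps
the short closed walks at $\hat c$ onto those at $p(\hat c)$, and thus the
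first ball onto the second. Any two vertices of the first ball are joined by a
short walk. If they have the same image, then this walk is a lift of a short
closed walk, so they coincide.
\end{proof}

\subsection{Proof of the characterization via the local cover}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(i)$\leftrightarrow$(iii)}]
By Lemma~\ref{cover}, $G$ and $G_r$ have the same balls up to isomorphism. As
(i) and (ii) are equivalent for $G_r$, it follows that $G$ satisfies (i) if and
only if $G_r$ satisfies (ii). If $G_r$ is chordal, then it clearly satisfies
(ii). If $G_r$ satisfies (ii), then it is chordal by Lemma~\ref{detour},
because all its cycles lie in $\cZ_r(G_r)$.
\end{proof}

\section{Characterization via local separators}\label{sec:second}

It remains to show that (ii) and (iv) are equivalent. We do so by comparing
local separators with the separators of closed neighborhoods.

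\subsection{Background: Separators \texorpdfstring{\&}{and} local separators}
\label{sec:locsep}
A \emph{$u$--$w$ separator} of a graph $H$ is a subset of
$V(H)\setminus\{u,w\}$ that meets all $u$--$w$ paths in $H$.

\begin{lemma}[Dirac~\cite{Dir}]\label{dirac}
Every inclusion-minimal $u$--$w$ separator $X$ of a chordal graph $H$ is a
clique.
\end{lemma}

\begin{proof}
By minimality, each vertex of $X$ has neighbors in both the component of $u$
and the component of $w$ in $H-X$. If $x,y\in X$ were distinct and
non-adjacent, then shortest $x$--$y$ paths through these two components would
together form a hole.
\end{proof}

The local notions are those of \cite{CJKK} and \cite{AKK}. For
$X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in
$X$. An \emph{$X$-walk} has its ends, but no inner vertex, in $X$. For
$e,f\in\partial X$, write $e\sim f$ if $e=f$ or some $X$-walk contained in a
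short cycle begins with $e$ and ends with $f$. The classes of the transitive
closure of $\sim$ are the \emph{$r$-local components at $X$}.

Let $uvw$ be an induced path. A set $X$ with $v\in X$ and $u,w\notin X$ is an
\emph{$r$-local $u$--$w$ separator with respect to $v$} if $vu$ and $vw$ lie in
different $r$-local components at $X$. For brevity, we then say that $X$
\emph{splits} $uvw$. A \emph{minimal $r$-local separator} is a set which, for
some induced path $uvw$, is inclusion-minimal among the sets that split $uvw$.

\begin{lemma}\label{exists}
For every induced path $uvw$ there is an inclusion-minimal set that splits it.
\end{lemma}

\begin{proof}
The set $V(G)\setminus\{u,w\}$ splits $uvw$, as $u$ and $w$ are non-adjacent.
This suffices if $G$ is finite. In general we apply Zorn's lemma, for which we
check that the intersection $X$ of a non-empty chain of sets splitting $uvw$
also splits $uvw$. Otherwise finitely many $X$-walks link $vu$ to $vw$. Some
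member of the chain agrees with $X$ on the finitely many vertices of these
walks, and so it does not split $uvw$ either.
\end{proof}

\subsection{Proof of the characterization via local separators}

\begin{lemma}\label{nbhd}
Let $uvw$ be an induced path in $G$, and let $H:=G[N[v]]$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $X$ splits $uvw$, then $X\cap N[v]$ is a $u$--$w$ separator of $H$.
\item If $G$ is $r$-chordal and wheel-free, then every $u$--$w$ separator $Y$
of $H$ splits $uvw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each edge $xy$ of $H-X$, the triangle $vxy$ shows that $vx\sim vy$. So
a $u$--$w$ path in $H-X$ would put $vu$ and $vw$ in the same $r$-local
component at $X$.

(b) We have $v\in Y\subseteq N[v]$. Hence any two vertices of $Y$ have the same
distance, at most two, in $G[Y]$ as in $G$.

Consider distinct $e,f\in\partial Y$ with $e\sim f$. There are a short cycle
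$C$ and a component $Q$ of $C-Y$ such that $e$ and $f$ are the two edges of $C$
leaving $Q$. The path $C-V(Q)$, which may be trivial, has its ends in $Y$.
Replace it by a shortest path in $G[Y]$ with the same ends. This does not
increase the length, so we obtain a short cycle whose edges in $\partial Y$ are
exactly $e$ and $f$.

Suppose now that $vu=e_0\sim e_1\sim\dots\sim e_k=vw$ at $Y$, with consecutive
edges distinct. Summing the $k$ corresponding cycles gives $Z\in\cZ_r(G)$ with
$Z\cap\partial Y=\{vu,vw\}$. Every vertex of $Y$ has even degree both in $Z$
and in $Z\cap\partial Y$, so $Z\cap E(G[Y])$ is even. It is a sum of triangles,
as $H$ is chordal. Therefore $Z':=Z\setminus E(G[Y])$ also lies in $\cZ_r(G)$,
and its only edges with an end in $Y$ are $vu$ and $vw$. Applied to $Z'$,
Lemma~\ref{detour} yields a $u$--$w$ path in $H-Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(ii)$\to$(iv)}]
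Let $uvw$ be an induced path. By Lemma~\ref{nbhd}, every set that splits $uvw$
contains a $u$--$w$ separator of $G[N[v]]$, and every such separator splits
$uvw$. So the minimal sets splitting $uvw$ are exactly the minimal $u$--$w$
separators of the chordal graph $G[N[v]]$. These are cliques by
Lemma~\ref{dirac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(iv)$\to$(ii)}]
By Lemma~\ref{exists} and (iv), every induced path $uvw$ is split by a clique
$X$. If $uvw$ is part of a short hole, then $X$ meets this hole only in $v$. The
hole then shows that $vu\sim vw$ at $X$, a contradiction. If $u,w$ are
non-adjacent vertices of a hole in $G[N(v)]$, then by Lemma~\ref{nbhd}(a) the
clique $X$ contains an inner vertex of each of the two $u$--$w$ paths in this
hole. These two vertices are non-adjacent, again a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

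\subsection{Comparison: The two proofs}\label{sec:comparison}
The proof in \cite{AKK} reaches (iv) by way of (iii). It first shows, with a
breadth-first search tree, that a local separator separates the $r/2$-ball
around $v$. It then lifts a clique separator of that ball to $G_r$ by
\cite[Lemma~5.15]{CJKK}, shows that the lift separates the ball around the
entire lifted clique, and returns to $G$ by \cite[Projection~4.16]{CJKK}. Both
this argument and the one for (iii)$\to$(i) rely on a further theorem, that
balls around connected sets in chordal graphs are chordal
\cite[Theorem~2.2, Lemmas 2.3 and~2.4]{AKK}.

None of these ingredients is needed above. Lemma~\ref{nbhd} takes their place
for (iv), and it gives more: the minimal $r$-local separators of an $r$-locally
chordal graph $G$ are precisely the minimal separators of the graphs $G[N[v]]$.
The algebraic characterizations \cite[Theorems 2 and~3]{AKK} need no separate
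argument either. They follow from Lemma~\ref{triangles} and the case $r=3$ of
Lemma~\ref{detour}, by which no hole of a wheel-free graph is a sum of
triangles.

\begin{thebibliography}{DJKK22}

\bibitem[AKK25]{AKK}
T.~Abrishami, P.~Knappe and J.~Kobler,
\emph{Locally chordal graphs}, 2025, arXiv:2501.17320.

\bibitem[CJKK25]{CJKK}
J.~Carmesin, R.~W.~Jacobs, P.~Knappe and J.~Kurkofka,
\emph{Canonical graph decompositions via local separations}, 2025,
arXiv:2501.16170. Authors and numbering as cited in \cite{AKK}.

\bibitem[CCK26]{CCK}
J.~Chalopin, V.~Chepoi and M.~Kokkou,
\emph{Distance-based certification for leader election in meshed graphs and
local recognition of their subclasses}, 2026, arXiv:2602.12894.

\bibitem[C00]{Che}
V.~Chepoi, \emph{Graphs of some CAT(0) complexes},
Adv.\ in Appl.\ Math.\ \textbf{24} (2000), 125--179.

\bibitem[CN19]{CN}
K.~F.~E.~Chong and E.~Nevo,
\emph{Flag complexes and homology}, 2019, arXiv:1908.08308.

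\bibitem[DJKK22]{DJKK}
R.~Diestel, R.~W.~Jacobs, P.~Knappe and J.~Kurkofka,
\emph{Canonical graph decompositions via coverings}, 2022, arXiv:2207.04855.

\bibitem[D61]{Dir}
G.~A.~Dirac, \emph{On rigid circuit graphs},
Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{25} (1961), 71--76.

\end{thebibliography}

\end{document}
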